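# A short proof of well-posedness for one-dimensional dynamic debonding with damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riva and Nardini proved that the damped wave equation on a growing interval, coupled with Griffith's criterion for the moving endpoint, has a unique global solution for finite-energy data. We give a short, self-contained proof under the same hypotheses. The displacement, extended by zero, satisfies a transport equation in which the front enters explicitly only through an indicator function. Integrating this equation shows that the wave arriving at the front is a Lipschitz function of the front in the supremum norm. The coupled problem then reduces to Picard's argument for one scalar function.

## 1. The theorem

### The problem

Fix $\nu\ge0$ and $\ell_0>0$. Let $u_0\in H^1(0,\ell_0)$, $u_1\in L^2(0,\ell_0)$, and $w\in H^1(0,T)$ for every $T>0$, with $u_0(0)=w(0)$ and $u_0(\ell_0)=0$.

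A *front* is a Lipschitz function $\ell$ on $[0,\infty)$ with $\ell(0)=\ell_0$ and $0\le\dot\ell\le1$. It is *subsonic* if $\dot\ell<1$ a.e. Put $\Omega_T=\{0<t<T,\ 0<x<\ell(t)\}$, and consider

$$
\begin{gathered}
u_{tt}-u_{xx}+\nu u_t=0\quad\text{for }0<x<\ell(t),\\
u(t,0)=w(t),\qquad u(t,\ell(t))=0,\qquad u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1 .
\end{gathered}\tag{1}
$$

A *solution* belongs to $H^1(\Omega_T)$ for every $T$. The equation holds in distributions, the boundary conditions hold as traces, and the initial conditions hold in $L^2(0,\ell_0)$ and $H^{-1}(0,\ell_0)$ respectively. Solutions on a bounded time interval are defined in the same way. We always set $u=0$ for $x>\ell(t)$.

The total energy is

$$
\mathcal E(t)=\frac12\int_0^{\ell(t)}(u_t^2+u_x^2)\,dx+\nu\iint_{\Omega_t}u_t^2 .
$$

The energy release rate of a subsonic front is defined as in [2, Definition 3.4]. Given $\bar t>0$ and $0<\alpha<1$, take any subsonic front $\tilde\ell$ such that

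$$
\tilde\ell=\ell\ \text{ on }[0,\bar t],\qquad \int_{\bar t}^{\bar t+h}|\dot{\tilde\ell}-\alpha|\,dt=o(h)\quad\text{as }h\downarrow0 .\tag{2}
$$

Let $\tilde{\mathcal E}$ be the energy of the solution with front $\tilde\ell$ and frozen load $w(\min\{t,\bar t\})$. Set

$$
G_\alpha(\bar t)=-\lim_{h\downarrow0}\frac{\tilde{\mathcal E}(\bar t+h)-\tilde{\mathcal E}(\bar t)}{\alpha h},\qquad G_0(\bar t)=\lim_{\alpha\downarrow0}G_\alpha(\bar t).
$$

We prove below that these quantities are well defined for a.e. $\bar t$. *Griffith's criterion* requires, for a.e. $t$,

$$
0\le\dot\ell(t)<1,\qquad G_{\dot\ell(t)}(t)\le\kappa(\ell(t)),\qquad \big[G_{\dot\ell(t)}(t)-\kappa(\ell(t))\big]\dot\ell(t)=0 .\tag{3}
$$

**Theorem** (Riva–Nardini [2, Theorem 4.6]). *Let $\kappa:[\ell_0,\infty)\to(0,\infty)$ be measurable. Suppose that for every $x\ge\ell_0$ there is $\varepsilon>0$ such that $\kappa$ is Lipschitz on $[x,x+\varepsilon]$. Then there is exactly one pair $(u,\ell)$, with $\ell$ a subsonic front, satisfying (1) and (3). Moreover, $u$ has a continuous representative and*

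$$
u\in C^0([0,\infty);H^1(0,\infty))\cap C^1([0,\infty);L^2(0,\infty)).\tag{4}
$$

### Previous work

Dal Maso, Lazzaroni and Nardini [1] treated the case $\nu=0$, with more regular data. There the front solves, for short times, an ordinary differential equation that does not involve $u$. This decoupling fails when $\nu>0$.

The only proof I know for $\nu>0$ is that of [2]. It uses a simultaneous contraction for the displacement and the front, in a mixed $L^2\times C^0$ metric. Completeness of the metric space comes from an equicontinuity lemma and the Arzelà–Ascoli theorem. The contraction estimate compares, region by region, the reflection maps and Duhamel domains of two fronts. Regularity and the energy identity come from differentiating piecewise formulas, using a Leibniz rule proved for the purpose.

That method was later used for continuous dependence [3] and for radial solutions in two dimensions [4]. The paper [5] treats smoother prescribed domains in any dimension and formulates the coupled problem there.

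### What is new

The contribution is a simpler proof of the full theorem. The new step is Lemma 2, a supremum-norm Lipschitz estimate obtained from the transport identity (8). It eliminates the displacement from the nonlinear fixed-point problem. No compactness, mixed metric, or comparison of reflected waves or Duhamel domains is needed.

The preliminary theory is also shorter. We use Duhamel's formula only on the fixed half-line, and we obtain the energy identity directly from the Riemann invariants.

Several ideas are retained. Parametrizing the front by incoming characteristics comes from [1], and the Lebesgue-point argument for $G_\alpha$ follows [1, 2]. The standard substitution $v=e^{\nu t/2}u$, the use of a linear contraction for a prescribed front, and the continuation scheme are as in [2]. No result of [1]–[5] is assumed.

We use basic Sobolev space theory, the classical d'Alembert–Duhamel formula, and the change of variables formula [6, Theorem 7.26]:

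$$
\int_a^b F(\phi)\,\dot\phi\,dt=\int_{\phi(a)}^{\phi(b)}F\,ds .\tag{CV}
$$

Here $\phi$ is Lipschitz and nondecreasing, and $F$ is a finite Borel function that is nonnegative or integrable. It follows that composing an $H^1$ function with a monotone Lipschitz function gives an $H^1$ function, and that the chain rule holds. It also follows that, if $\dot\phi>0$ a.e., preimages of null sets are null.

## 2. A prescribed front

Put $m=\nu^2/4$ and $v=e^{\nu t/2}u$. Then (1) becomes $v_{tt}-v_{xx}=mv$, with $v=0$ on the front and with data

$$
z=e^{\nu t/2}w,\qquad v_0=u_0,\qquad v_1=u_1+\tfrac\nu2u_0 .
$$

Extend $v_0$ and $v_1$ by zero for $x>\ell_0$. From now on, fix $T$ with

$$
0<T\le\ell_0,\qquad mT^2\le\tfrac12 .
$$

Write $S=[0,T]\times[0,\infty)$ and $X=C^0([0,T];H^1(0,\infty))\cap C^1([0,T];L^2(0,\infty))$.

We recall the classical formulas on the half-line. The free wave with data $z,v_0,v_1$ is $A(t,x)=a_+(x+t)+a_-(x-t)$, where

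$$
a_\pm(y)=\tfrac12v_0(y)\pm\tfrac12\int_0^yv_1,\qquad a_-(-y)=z(y)-a_+(y)\qquad(y\ge0).
$$

The functions $a_\pm$ are $H^1$ on bounded intervals, and $A=0$ for $x\ge\ell_0+t$. For $v\in L^2(S)$, extended oddly in $x$, set

$$
V=A+mW,\qquad W(t,x)=\frac12\int_0^t\int_{x-t+\tau}^{x+t-\tau}v(\tau,y)\,dy\,d\tau .
$$

Then $V$ is continuous, belongs to $X$, and solves $V_{tt}-V_{xx}=mv$ in $S$ with data $z,v_0,v_1$. Also

$$
(W_t\pm W_x)(t,x)=\int_0^tv\big(\tau,x\pm(t-\tau)\big)\,d\tau .\tag{5}
$$

If $v$ is bounded and continuous on $S$, then $W\in C^1(S)$ and $|W|\le\frac12T^2\|v\|_\infty$.

**Lemma 1.** *For every front, (1) has a unique solution, both globally and on each interval $[0,t]$. The solution is continuous and satisfies (4). On $S$ we have $|v|\le4\|A\|_\infty$ and*

$$
v(t,x)=\chi(t,x)\,\big(V(t,x)-b(x+t)\big),\tag{6}
$$

*where $\chi$ is the indicator of $\{x<\ell(t)\}$ and $b\in H^1(0,T+\ell(T))$ is given by*

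$$
b=0\ \text{ on }[0,\ell_0],\qquad b(t+\ell(t))=V(t,\ell(t))\ \text{ for }0\le t\le T.\tag{7}
$$

*Proof.* *Every solution satisfies (6).* The difference $d=v-V\in H^1(\Omega_T)$ satisfies $(\partial_t\mp\partial_x)(d_t\pm d_x)=0$. Each characteristic meets $\Omega_T$ in an interval, so $d_t\pm d_x$ is a function of $x\pm t$. Hence

$$
d=c_+(x+t)+c_-(x-t),
$$

with $c_+\in H^1_{\rm loc}(0,T+\ell(T))$ and $c_-\in H^1_{\rm loc}(-T,\ell_0)$.

The initial data of $d$ vanish. After moving a constant from one term to the other, we therefore have $c_+=c_-=0$ on $(0,\ell_0)$. The condition at $x=0$ gives $c_-(-t)=-c_+(t)=0$ for $0<t<T$. Thus $c_-\equiv0$, and the condition on the front gives $c_+=-b$.

*Equation (6) has exactly one solution.* Since $V(0,\ell_0)=0$, the function $b$ is continuous. So for any $v\in L^2(S)$, the right side of (6) is a continuous function on $S$ vanishing for $x\ge\ell(t)$.

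Give the space of such functions the supremum norm. Since $\|b\|_\infty\le\|V\|_\infty$, the right side of (6) is an affine map of $v$ whose linear part has norm at most $mT^2\le\frac12$, and whose constant part has norm at most $2\|A\|_\infty$. It has a unique fixed point, and $\|v\|_\infty\le4\|A\|_\infty$.

*The fixed point is a solution and lies in $X$.* The function

$$
V(t,\ell(t))=a_+(\ell(t)+t)+a_-(\ell(t)-t)+mW(t,\ell(t))
$$

is in $H^1(0,T)$, because $\ell(t)\pm t$ are monotone and Lipschitz and $W\in C^1$. The inverse of $t+\ell(t)$ is Lipschitz, so $b\in H^1$. Extend $b$ to an element of $H^1(0,\infty)$.

Then $U=V-b(x+t)$ belongs to $X$ and vanishes on the front. Consequently $v=\chi U$ is in $H^1(S)$, with $\nabla_{t,x}v=\chi\nabla_{t,x}U$. This gradient is continuous in $t$ with values in $L^2$, since $\ell$ is continuous. Thus $v\in X$. The term $b(x+t)$ is a free wave that vanishes for $x+t\le\ell_0$. So $v$ satisfies the equation in $\Omega_T$ and has the data $z,v_0,v_1$.

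*Iteration.* Restart at the times $T/2,\ T,\ 3T/2,\dots$ The new data are admissible because $v\in X$, and the same $T$ works because $\ell$ is nondecreasing. The argument above also applies to every smaller $T$, so the pieces agree on their overlaps. This gives existence and uniqueness on every time interval. ∎

## 3. The wave arriving at the front

Call the characteristic $x=\ell_0-s+t$ the *ray* $s$. For a function $F$ on $S$ and $s\le T$, write $F^\sharp(t,s)=F(t,\ell_0-s+t)$. Fix a finite Borel representative of

$$
g(s)=(v_1-v_0')(\ell_0-s).
$$

Let $P=V_t-V_x$. The operator $\partial_t-\partial_x$ annihilates the reflected wave $b(x+t)$. Hence (5) and (6) give

$$
\boxed{\;v_t-v_x=\chi P\ \text{ in }S,\qquad P^\sharp(t,s)=g(s)+m\int_0^tv^\sharp(\tau,s)\,d\tau .\;}\tag{8}
$$

We use the second formula as the pointwise definition of $P^\sharp$. By Lemma 1,

$$
|P^\sharp(t,s)|\le j(s):=|g(s)|+4mT\|A\|_\infty ,
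$$

and $j\in L^2(0,T)$ does not depend on the front.

At time $t\le T$, the front lies on the ray

$$
\sigma(t)=t-\ell(t)+\ell_0\in[0,t].
$$

From then on $v$ vanishes on this ray, so $P$ is constant along it. Therefore

$$
P(t,\ell(t))=f(\sigma(t)),\qquad\text{where } f(s):=P^\sharp(T,s).\tag{9}
$$

We call $f$ the *incoming wave*. Note that $|f|\le j$ and that $f-g$ is continuous.

Suppose that $\sigma(t)=t-\ell(t)+\ell_0$ is strictly increasing, as it is for a subsonic front. Define the *advance* $\mu$ of the front by $\mu(\sigma(t))=\ell(t)-\ell_0$. The ray $s$ then meets the front at time $s+\mu(s)$, and

$$
\ell(s+\mu(s))=\ell_0+\mu(s).\tag{10}
$$

Conversely, let $\mu$ be continuous and nondecreasing on $[0,\delta]$ with $\mu(0)=0$, and extend it by the constant $\mu(\delta)$. Then (10) defines a front with advance $\mu$.

**Lemma 2 (key estimate).** *Fix the data, and let two fronts have advances $\mu_1,\mu_2$ defined at least on $[0,\delta]$, where $\delta\le T$. Their incoming waves satisfy*

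$$
\sup_{[0,\delta]}|f_1-f_2|\le m\Big(\int_0^\delta j\Big)\sup_{[0,\delta]}|\mu_1-\mu_2| .
$$

*Proof.* Let $d$ be the difference of the two solutions $v$, and put

$$
D(s)=\int_0^T|d^\sharp(t,s)|\,dt,\qquad F=d_t-d_x=(\chi_1-\chi_2)P_1+\chi_2(P_1-P_2).
$$

The function $D$ is bounded, and (8) gives $|P_1^\sharp-P_2^\sharp|\le mD$. On the ray $s\in[0,\delta]$, the indicators $\chi_1$ and $\chi_2$ differ for a time at most $|\mu_1(s)-\mu_2(s)|$. Thus

$$
\int_0^T|F^\sharp(t,s)|\,dt\le j(s)\,|\mu_1(s)-\mu_2(s)|+mT\,D(s).
$$

For $s<0$ we have $F^\sharp=0$.

The function $d$ is continuous, belongs to $H^1(S)$, and vanishes at $t=0$. Integrating $d_t-d_x=F$ along almost every line $x+t=\text{const}$ gives, for each $s$ and a.e. $t$,

$$
d^\sharp(t,s)=\int_0^tF^\sharp\big(\tau,s-2(t-\tau)\big)\,d\tau .
$$

Take absolute values, integrate in $t$, and substitute $r=s-2(t-\tau)$. For $s\in[0,\delta]$ we obtain

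$$
D(s)\le\frac12\int_0^s\!\int_0^T|F^\sharp(\tau,r)|\,d\tau\,dr
\le\frac12\Big(\int_0^\delta j\Big)\sup_{[0,\delta]}|\mu_1-\mu_2|+\frac{mT^2}2\sup_{[0,\delta]}D .
$$

Take the supremum over $s$, absorb the last term, and use $|f_1-f_2|\le mD$. ∎

In particular, $f|_{[0,\delta]}$ depends only on $\mu|_{[0,\delta]}$. We denote it by $f_\mu$.

## 4. The energy release rate

**Lemma 3.** *Let $\ell$ be subsonic. For a.e. $t\in(0,T)$, the rate $G_\alpha(t)$ is well defined for all $\alpha\in[0,1)$, and*

$$
G_\alpha(t)=\frac{1-\alpha}{1+\alpha}\,G_0(t),\qquad G_0(t)=\tfrac12e^{-\nu t}f(\sigma(t))^2 .\tag{11}
$$

*Proof.* We first compute the change of energy over an interval $[t_1,t_2]\subset[0,T]$ on which $w$ is constant. Let $p=u_t-u_x$ and $q=u_t+u_x$ in $\Omega_T$.

By (6), $e^{\nu t/2}u$ is the sum of an $H^1$ function of $x-t$, an $H^1$ function of $x+t$, and a $C^1$ function. So $p$ is continuous up to the boundary along a.e. line $x-t=\text{const}$, and so is $q$ along a.e. line $x+t=\text{const}$. The same decomposition lets us differentiate the boundary conditions by the chain rule. Together with (9), this gives, for a.e. $t\in[t_1,t_2]$,

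$$
\begin{aligned}
&q=-p&&\text{at }x=0,\\
&q=-\frac{1-\dot\ell}{1+\dot\ell}\,p,\qquad p=e^{-\nu t/2}f(\sigma)&&\text{at }x=\ell(t).
\end{aligned}
$$

The equation reads $p_t+p_x=q_t-q_x=-\nu u_t\in L^2(\Omega_T)$. Hence $p^2$ and $q^2$ are absolutely continuous along almost all of their respective characteristics, with derivatives $-2\nu u_tp$ and $-2\nu u_tq$. Integrate along the characteristics and then across them, using (CV) on the front:

$$
\begin{aligned}
\Big[\int_0^{\ell}p^2dx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\Big(p^2|_{x=0}-(1-\dot\ell)\,p^2|_{x=\ell}-2\nu\int_0^\ell u_tp\,dx\Big)dt,\\
\Big[\int_0^{\ell}q^2dx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\Big(-q^2|_{x=0}+(1+\dot\ell)\,q^2|_{x=\ell}-2\nu\int_0^\ell u_tq\,dx\Big)dt .
\end{aligned}
$$

Add these identities and insert the boundary relations. Since $p^2+q^2=2(u_t^2+u_x^2)$ and $p+q=2u_t$, we get

$$
\mathcal E(t_2)-\mathcal E(t_1)=-\frac12\int_{t_1}^{t_2}\dot\ell\,\frac{1-\dot\ell}{1+\dot\ell}\,e^{-\nu t}f(\sigma)^2\,dt .\tag{12}
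$$

Now let $w$ be arbitrary. Choose $\bar t\in(0,T)$ such that $\bar s=\sigma(\bar t)$ satisfies

$$
\int_{\bar s}^{\bar s+h}|g-g(\bar s)|^2\,ds=o(h).
$$

Almost every $\bar t$ qualifies, by Lebesgue's differentiation theorem and because $\dot\sigma>0$ a.e.

Take any $\tilde\ell$ as in (2), freeze the load, and mark the corresponding objects with a tilde. The two solutions agree up to time $\bar t$, so $\tilde f(\bar s)=f(\bar s)$ by (8) and (9). Since $\tilde f-g$ is continuous, (CV) gives

$$
\int_{\bar t}^{\bar t+h}\big|\tilde f(\tilde\sigma)^2-f(\bar s)^2\big|\,(1-\dot{\tilde\ell})\,dt\le\int_{\bar s}^{\bar s+h}\big|\tilde f^2-\tilde f(\bar s)^2\big|\,ds=o(h).
$$

Apply (12) to $\tilde{\mathcal E}$ on $[\bar t,\bar t+h]$. With an error $o(h)$, we may first replace $\tilde f(\tilde\sigma)^2$ by $f(\bar s)^2$. By (2), we may then replace $\dot{\tilde\ell}$ by $\alpha$, and $e^{-\nu t}$ by $e^{-\nu\bar t}$. Dividing by $-\alpha h$ gives (11). ∎

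**Restarting.** By Lemma 1, at every time $t_0$ the quantities $\ell(t_0)$, $u(t_0,\cdot)$, $u_t(t_0,\cdot)$ and $w(t_0+\cdot)$ are admissible data. The solution for these data and the front $\ell(t_0+\cdot)$ is $u(t_0+\cdot,\cdot)$. Restarting preserves energy increments, and hence preserves $G_\alpha$. So $G_\alpha(t)$ is well defined for a.e. $t>0$. By its definition, it depends on the front only through $\ell|_{[0,t]}$.

## 5. Proof of the theorem

By Lemma 1, the front determines $u$, and $u$ has the stated regularity. It remains to show that exactly one subsonic front satisfies (3).

**Step 1: a scalar equation.** By (11), criterion (3) for a subsonic front says that

$$
\frac{G_0}{\kappa(\ell)}\le1+\frac{2\dot\ell}{1-\dot\ell},
$$

with equality when $\dot\ell>0$. On $[0,T]$ it is therefore equivalent to

$$
\dot\ell=(1-\dot\ell)\left(\frac{e^{-\nu t}f(\sigma)^2}{4\kappa(\ell)}-\frac12\right)^{+}\quad\text{a.e.}\tag{13}
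$$

Note that (13) itself forces $\dot\ell<1$ a.e.

Choose $\varepsilon\in(0,T/2]$ such that $\kappa$ is Lipschitz on $[\ell_0,\ell_0+\varepsilon]$. It has a positive minimum there. So for some $K$, the function

$$
k(s,y)=\frac{e^{-\nu(s+y)}}{4\kappa(\ell_0+y)}\qquad(s\ge0,\ 0\le y\le\varepsilon)
$$

is bounded by $K$ and is $K$-Lipschitz in $y$.

For $0<\delta\le T/2$, let $M_\delta$ be the set of continuous nondecreasing functions $\mu:[0,\delta]\to[0,\varepsilon]$ with $\mu(0)=0$. It is complete in the supremum norm. Define

$$
(\Phi\mu)(s)=\int_0^s\Big(k(r,\mu(r))\,f_\mu(r)^2-\tfrac12\Big)^+dr .
$$

Consider a front whose advance, restricted to $[0,\delta]$, lies in $M_\delta$. Recall that $t=\sigma+\mu(\sigma)$, $\ell=\ell_0+\mu(\sigma)$ and $\dot\sigma=1-\dot\ell$. For $t\le\delta+\mu(\delta)\le T$, formula (CV) shows that the integrals over $[0,t]$ of the two sides of (13) are $\mu(\sigma(t))$ and $(\Phi\mu)(\sigma(t))$. Hence

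$$
\text{(13) holds on }[0,\delta+\mu(\delta)]\quad\Longleftrightarrow\quad\mu=\Phi\mu\ \text{ on }[0,\delta].\tag{14}
$$

**Step 2: local existence and uniqueness.** The function $\Phi\mu$ is continuous and nondecreasing, vanishes at $0$, and is at most $K\int_0^\delta j^2$. Moreover,

$$
\big|k(r,\mu_1)f_{\mu_1}^2-k(r,\mu_2)f_{\mu_2}^2\big|\le Kj^2|\mu_1-\mu_2|+2Kj\,|f_{\mu_1}-f_{\mu_2}| .
$$

Lemma 2 therefore gives

$$
\|\Phi\mu_1-\Phi\mu_2\|_\infty\le K\left[\int_0^\delta j^2+2m\Big(\int_0^\delta j\Big)^2\right]\|\mu_1-\mu_2\|_\infty .
$$

Since $j\in L^2$, the map $\Phi$ is a contraction of $M_\delta$ into itself for all sufficiently small $\delta$.

Its fixed point defines a front through (10). By (14), this front satisfies (13) up to time $\delta+\mu(\delta)$, and it is constant afterwards. So it is subsonic and satisfies (3) on $[0,\delta]$.

Conversely, suppose two subsonic fronts satisfy (3) near $t=0$. For small $\delta$, both advances lie in $M_\delta$ by continuity, and both are fixed points of $\Phi$ by (14). So the fronts agree on $[0,\delta]$.

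**Step 3: continuation.** The hypothesis on $\kappa$ holds at every point, so Step 2 applies after any restart.

Two subsonic fronts satisfying (3) on $[0,t]$ must agree there. Otherwise we could restart at the last time up to which they agree and contradict local uniqueness.

Let $T^*>0$ be the supremum of the times $t$ for which such a front exists. These fronts fit together into a nondecreasing, 1-Lipschitz function $\ell$ satisfying (3) on $[0,T^*)$. If $T^*<\infty$, extend $\ell$ by the constant $\lim_{t\uparrow T^*}\ell(t)$. This gives a subsonic front satisfying (3) on $[0,T^*]$. Restart at $T^*$ and replace the constant part by the front from Step 2. Then (3) holds beyond $T^*$, a contradiction. Hence $T^*=\infty$. ∎
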